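\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newcommand{\vol}{\mathop{\rm vol}\nolimits}
\newcommand{\e}{\varepsilon}
\newcommand{\Proof}{\noindent{\em Proof: }}
\newcommand{\Remark}{\medskip\noindent{\em Remark: }}

\begin{document}

\title{Hyperbolic Positive Geometries\\ without Dual Volumes in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose $P\subset\RR^n$ is a convex body which is a positive geometry,
with canonical function $\Omega$. When $P$ is a polytope, $\Omega$ is
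the Laplace transform of Lebesgue measure on the dual cone.
Mazzucchelli and Raman showed that $\Omega$ can be the Laplace
transform of a positive measure only if $P$ is a hyperbolicity region
of its algebraic boundary. We prove that the converse fails in
dimension three. Indeed in every dimension $n\ge3$ there are hyperbolic
positive geometries, arbitrarily close to a round ball, whose canonical
function changes sign in the interior (Theorem 4.3). The simplest is an
intersection of three ellipsoids in $\RR^3$.

For a family of three-dimensional examples we also find the inverse
Laplace transform of $\Omega$ exactly (Theorem 4.4). It is a positive
measure if and only if the angles of the faces at a vertex, each
measured by the second fundamental form of that face, add up to at most
$2\pi$. The proofs rest on two facts: the localization formula for a
simple polytope, and Riesz's formulas for the light cone.
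\end{abstract}

\section{Introduction}

Suppose $P$ is a compact convex semialgebraic subset of
$\RR^n\subset\PP^n$ with nonempty interior. Assume that it is a
{\em positive geometry} in the sense of Arkani-Hamed, Bai and Lam
\cite{ABL}. It then carries a {\em canonical form}
$\Omega\,dw_1\wedge\dots\wedge dw_n$, which is the unique rational form
with simple poles along the boundary whose residues are the canonical
forms of the faces. We regard the {\em canonical function} $\Omega$ as
a homogeneous function of degree $-n-1$ on the open cone
$C\subset\RR^{n+1}$ over the interior of $P$. If $P$ is a polytope then
\begin{equation}\label{1.1}
\Omega(X)=\int_{C^*}e^{-Y\cdot X}\,d\mu(Y),
\end{equation}
where $\mu$ is Lebesgue measure on the dual cone $C^*$; thus $\Omega$
measures the volume of the dual polytope. For general $P$ we say that
$\Omega$ is a {\em dual volume} if (\ref{1.1}) holds for some positive
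measure $\mu$. This is equivalent to complete monotonicity of $\Omega$
on $C$. Interest in such formulas comes from the positivity properties
of scattering amplitudes \cite{AHT,HR}.

Mazzucchelli and Raman \cite{MR} took up the problem of deciding which
positive geometries have this property. They showed that it forces $P$
to be {\em hyperbolic}: the polynomial defining the algebraic boundary
of $P$ must be hyperbolic, with hyperbolicity cone $C$. (For powers of
polynomials the link between complete monotonicity and hyperbolicity
is developed in \cite{SS,KMS}.) In the other direction they obtained
complete monotonicity for simplex-like minimal spectrahedra, and they
computed $\mu$ for plane regions bounded by lines and conics or by a
nodal cubic. Their work leaves the following question.

\medskip
\noindent{\em Is the canonical function of every hyperbolic positive
geometry a dual volume?}
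\medskip

\noindent For plane regions bounded by several conics an affirmative
answer is stated as the expected one in Section 5.6 of \cite{M}. One
may also ask for less, namely that $\Omega$ should have no zeros inside
$P$. This is the property by which positive convex geometries are
singled out in \cite{ABL}, and in the plane it is the subject of
Wachspress's conjecture \cite{W,K}.

We shall show that both questions have a negative answer in dimension
three, and in all higher dimensions. Write a point of $\RR^n$ as
$w=(x,z)$ with $x\in\RR^{n-1}$ and $z\in\RR$. Let $\Delta$ be a simple
polytope in the closed unit ball of $\RR^{n-1}$, with $0$ in its
interior and with vertex set $\V$. For real numbers $a,\kappa$ with
$|\kappa|<a<1$ put
$$
P=\bigl\{\,w:\ 1-|w|^2+2a\,(v\cdot x)+\kappa\,(v\cdot x)^2\ge0
\ \mbox{ for all } v\in\V\,\bigr\}.
$$
This is an intersection of solid ellipsoids, and it is always a
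hyperbolic positive geometry (Proposition \ref{p4.2}). Our results are
the following.

\medskip
\noindent{\bf Theorem 4.3} {\em Let $n\ge3$. If $\kappa>4a^2$ then
$\Omega$ takes both signs in the interior of $P$, and so it is not a
dual volume. If $\kappa=a/2$ and $a\to0$, then $P$ tends to the unit
ball, and for small $a$ the function $\Omega$ changes sign exactly
$\lfloor (n-1)/2\rfloor$ times on the segment $x=0$, $0<z<1$.}

\medskip
\noindent{\bf Theorem 4.4} {\em Let $n=3$ and $\e=a^2-\kappa$. Then
(\ref{1.1}) holds for an explicit signed measure $\mu$, which near
$(1,0,0,0)$ has the constant density
$$
\frac{\e}{2\pi}\int_\Delta\frac{du}{(1+\e|u|^2)^{3/2}}.
$$
The function $\Omega$ is a dual volume if and only if $\kappa\le a^2$.}

\medskip
For instance, let $v_1,v_2,v_3$ be unit vectors in $\RR^2$ with sum
zero, and let
$$
q_i=1-|x|^2-z^2+\frac{v_i\cdot x}{5}+\frac{(v_i\cdot x)^2}{20}.
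$$
Then the intersection of the three ellipsoids $q_i\ge0$ has canonical
function
\begin{equation}\label{1.2}
\Omega=\frac{3\sqrt3}{1600}\cdot\frac{77|x|^2+80z^2-16}{q_1q_2q_3},
\end{equation}
which is negative at the origin. For other values of the parameters
$\Omega$ is positive throughout the interior of $P$ but is still not a
dual volume (Corollary \ref{c6.1}). So the first question is not
repaired by adding positivity to the hypotheses. Our construction gives
no counterexample when $n=2$, and we do not treat plane regions.

The main steps are these. We cut $P$ into wedges, one for each vertex
of $\Delta$, and add their canonical functions, following the principle
of additivity in \cite{ABL}. The sum has the shape of the fixed point
sum in the localization formula for a torus action \cite{DH,BV,AB}. It
can therefore be rewritten as an integral over $\Delta$, in which the
poles along the walls between the wedges have disappeared. On the axis
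$x=0$ this integral is given by a Chebyshev polynomial, and Theorem
\ref{t4.3} follows. When $n=3$ the integrand is a combination of two
Laplace transforms, one of a measure on a light cone and one of a
measure on its interior. Near $(1,0,0,0)$ only the second is seen, and
its sign is that of $\e$. The technique of transforming a fixed point
sum and examining the resulting measure near one regular point is that
of \cite{GLS} and \cite{JK}.

The plan of the paper is as follows. Section 2 gives the definitions,
and Section 3 three preliminary results. In Section 4 we prove that $P$
is a positive geometry and express $\Omega$ as an integral over
$\Delta$. Theorem \ref{t4.3} is proved in Section 5 and Theorem
\ref{t4.4} in Section 6. In Section 7 we interpret the condition
$\kappa\le a^2$ in terms of angles, and Section 8 contains examples.

\section{Canonical forms and Laplace transforms}

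In this section we fix our conventions for positive geometries and
recall the theorem which relates dual volumes to complete monotonicity.
All the varieties which occur as strata in this paper are nonsingular,
so we give the definition of \cite{ABL} only in that case.

Let $Z$ be a nonsingular irreducible complex projective variety of
dimension $k$ defined over $\RR$. Let $F\subset Z(\RR)$ be a nonempty
semialgebraic set which is the closure of its interior, and let this
interior be oriented. The {\em boundary components} of $(Z,F)$ are the
pairs $(Z',F')$ in which $Z'$ is an irreducible component of the
Zariski closure of $\partial F$, and $F'$ is the closure of the
interior of $Z'\cap\partial F$ in $Z'(\RR)$, with the induced
orientation.

\begin{definition}\label{d2.1}
If $k=0$ then $(Z,F)$ is a positive geometry with canonical form $\pm1$
according to its orientation. If $k>0$ then $(Z,F)$ is a positive
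geometry provided that
\begin{enumerate}
\item[(i)] every boundary component $(Z',F')$ is a positive geometry,
and
\item[(ii)] there is a unique nonzero rational $k$-form on $Z$ which
has simple poles along the varieties $Z'$, has no other poles, and has
the canonical form of $(Z',F')$ as its residue along each $Z'$.
\end{enumerate}
This form is the canonical form of $(Z,F)$.
\end{definition}

Our sign convention is the following. If $F$ is given locally by
$t\ge0$ and $\eta$ is regular, then the residue of
$t^{-1}dt\wedge\eta$ is the restriction of $\eta$ to $t=0$. The
boundary is oriented so that this restriction is positive when
$dt\wedge\eta$ is positive. Thus the canonical form of $[-1,1]$ is
$2\,dz/(1-z^2)$.

Now let $P\subset\RR^n$ be a convex body with the standard orientation,
such that $(\PP^n,P)$ is a positive geometry. Write its canonical form
as $\Omega(w)\,dw_1\wedge\dots\wedge dw_n$. Let
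$$
C=\{\,(X_0,X_0w):\ X_0>0,\ w\in{\rm Int}\,P\,\},
$$
and extend $\Omega$ to $C$ by $\Omega(X_0,X_0w)=X_0^{-n-1}\Omega(w)$.
The dual cone $C^*$ consists of those $Y$ with $Y\cdot X\ge0$ for all
$X\in C$.

\begin{definition}\label{d2.2}
Let $p$ be a reduced homogeneous polynomial defining the Zariski
closure of $\partial P$. Then $P$ is hyperbolic if $C$ is a connected
component of $\{p\ne0\}$ and if, for some $E\in C$, the polynomial
$t\mapsto p(X+tE)$ has only real roots for every $X\in\RR^{n+1}$.
\end{definition}

A smooth function $f$ on $C$ is {\em completely monotone} if
$(-1)^k\partial_{\xi_1}\cdots\partial_{\xi_k}f\ge0$ for all $k\ge0$ and
all $\xi_1,\dots,\xi_k\in C$.

\begin{theorem}\label{t2.3}
{\bf (Bernstein, Hausdorff, Widder, Choquet; see \cite{Ch,SS})}
A function on $C$ is completely monotone if and only if it is the
Laplace transform of a positive measure on $C^*$.
\end{theorem}

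We shall also use the uniqueness theorem for Laplace transforms: two
positive measures coincide if their transforms are finite and equal on
a nonempty open set.

\section{Preliminaries}

This section contains three results for later use. Proposition
\ref{p3.1} converts a sum over the vertices of a polytope into an
integral. Lemma \ref{l3.2} gives the canonical forms of the faces which
will occur. Lemma \ref{l3.3} gives the two Laplace transforms needed in
Section 6.

Let $\Delta\subset\RR^d$ be a simple polytope of dimension $d$, with
vertex set $\V$. For $v\in\V$ let $e_{v,1},\dots,e_{v,d}$ be the edge
vectors leaving $v$, and put
$\delta_v=|\det(e_{v,1},\dots,e_{v,d})|$. For $x$ outside the
hyperplanes $e_{v,j}\cdot x=0$ we have
\begin{equation}\label{3.1}
\sum_{v\in\V}\frac{\delta_v\,e^{-v\cdot x}}{\prod_{j}(e_{v,j}\cdot x)}
=\int_\Delta e^{-u\cdot x}\,du .
\end{equation}
For the moment polytope of a toric manifold this is the localization
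formula of \cite{DH,BV,AB}. For polytopes in general see Brion
\cite{Br}, Lawrence \cite{La} and Barvinok \cite{Ba}.

\begin{prop}\label{p3.1}
Suppose $f$ is holomorphic in a disc about $0$ which contains
$u\cdot x$ for all $u\in\Delta$. If $x$ lies outside the hyperplanes
$e_{v,j}\cdot x=0$, then
$$
\sum_{v\in\V}\frac{\delta_v\,f(v\cdot x)}{\prod_j(e_{v,j}\cdot x)}
=(-1)^d\int_\Delta f^{(d)}(u\cdot x)\,du .
$$
\end{prop}
\Proof Replace $x$ by $sx$ in (\ref{3.1}) and compare the coefficients
of $s^{m-d}$. This gives the formula for $f(t)=t^m$, for every
$m\ge0$. The Taylor series of $f$ and $f^{(d)}$ converge uniformly on
the set of values $u\cdot x$, so the general case follows. $\square$

\begin{lemma}\label{l3.2}
Let $k\ge1$, and let $q(y_1,\dots,y_k,z)$ be a real quadratic
polynomial with negative definite quadratic part, such that
$q(0,z)=1-z^2$. Let $Q\subset\PP^{k+1}$ be the quadric defined by $q$,
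and let
$$
F=\{\,q=0,\ y_1\ge0,\dots,y_k\ge0\,\},
$$
oriented as part of the boundary of the solid ellipsoid $q\ge0$. Then
$(Q,F)$ is a positive geometry. Its canonical form is $\Res_Q\omega$,
where
$$
\omega=\frac{2\,dy_1\wedge\dots\wedge dy_k\wedge dz}{q\,y_1\cdots y_k},
$$
and this canonical form is positive on the interior of $F$.
\end{lemma}
\Proof Since $q(0)=1$ and the quadratic part is negative definite, the
homogenization of $q$ is nondegenerate. So $Q$ is nonsingular, and it
is irreducible because $k\ge1$. The same reasoning shows that each
section $Q_j=Q\cap\{y_j=0\}$ is nonsingular; when $k=1$ it consists of
the two points $z=\pm1$. Radial projection from the origin identifies
$F$ with the part of the unit sphere where all $y_j\ge0$. Hence $F$ is
the closure of its interior, this interior is connected, and
$\partial F$ is the union of the sets $F_j=F\cap\{y_j=0\}$. For $k\ge2$
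the boundary components are therefore the pairs $(Q_j,F_j)$, which up
to orientation are of the same type with $k-1$ in place of $k$. For
$k=1$ they are the two points.

The denominator of $\omega$ has degree $k+2$, so $\omega$ has no pole
along the hyperplane at infinity of $\PP^{k+1}$. Thus $\Res_Q\omega$
has simple poles along the $Q_j$ and no others. As $\omega$ is positive
where $q$ and all the $y_j$ are positive, $\Res_Q\omega$ is positive on
the interior of $F$. Its residue along $Q_j$ is then positive on the
interior of $F_j$. Moreover
$$
\Res_{Q_j}\Res_Q\,\omega=\pm\Res_{Q_j}\Res_{\{y_j=0\}}\omega .
$$
If $k=1$ the right hand side is a residue of $\pm2\,dz/(1-z^2)$, and so
equals $\pm1$. If $k\ge2$ then by induction it is the canonical form of
$(Q_j,F_j)$ up to sign. In both cases positivity shows that the sign is
the one required in Definition \ref{d2.1}.

Finally, two forms with these poles and residues differ by a
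holomorphic $k$-form on $Q$. A nonsingular quadric of positive
dimension is rational, so it has no such form other than zero.
$\square$

\medskip
For $X=(X_0,X')\in\RR\times\RR^3$ let $\ell(X)=X_0^2-|X'|^2$, and let
$L=\{X_0\ge|X'|\}$ be the forward cone. Let $\sigma$ be the measure on
$\partial L$ which is the image of $dY'/(4\pi|Y'|)$ under the map
$Y'\mapsto(|Y'|,Y')$.

\begin{lemma}\label{l3.3} {\bf (Riesz \cite{Ri})}
For $X$ in the interior of $L$ we have
$$
\frac1{\ell(X)}=\int_{\partial L}e^{-Y\cdot X}\,d\sigma(Y),\qquad
\frac1{\ell(X)^2}=\frac1{8\pi}\int_Le^{-Y\cdot X}\,dY .
$$
\end{lemma}
\Proof Both measures are invariant under the identity component of the
Lorentz group, so we may take $X'=0$. The two integrals are then
$\int_0^\infty re^{-rX_0}dr=X_0^{-2}$ and
$\int_0^\infty\frac{4\pi}3r^3e^{-rX_0}dr=8\pi X_0^{-4}$. $\square$

\section{Reduction to an integral over a polytope}

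In this section we construct our examples and compute their canonical
functions (Proposition \ref{p4.2}). We then state the two main results.

From now on $n\ge3$ and $d=n-1$. We fix a simple polytope $\Delta$ in
the closed unit ball of $\RR^d$ with $0$ in its interior, and real
numbers $a,\kappa$ with
\begin{equation}\label{4.1}
|\kappa|<a<1 .
\end{equation}
Put $\varphi(t)=2at+\kappa t^2$. By (\ref{4.1}) we have $\varphi'>0$ on
$[-1,1]$. For $u\in\Delta$ and $w=(x,z)\in\RR^d\times\RR$ define
$$
q_u(w)=1-|w|^2+\varphi(u\cdot x).
$$
The quadratic part of $q_u$ is at most $-(1-|\kappa|)|w|^2$, and
$q_u(0,z)=1-z^2$. So $\{q_u\ge0\}$ is a solid ellipsoid with the origin
in its interior. We set
$$
P=\{\,w:\ q_v(w)\ge0\ \mbox{ for all }v\in\V\,\},
$$
and we write $Q_v\subset\PP^n$ for the quadric defined by $q_v$. These
quadrics are distinct, because the $q_v$ have the same constant term
and different linear terms. Let
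$$
N_v=\{\,x\in\RR^d:\ e_{v,j}\cdot x\ge0\ \mbox{ for } j=1,\dots,d\,\}.
$$
This is the set of $x$ for which the function $u\mapsto u\cdot x$ on
$\Delta$ attains its minimum at $v$. The cones $N_v$ cover $\RR^d$.

\begin{lemma}\label{l4.1}
{\bf (a)} The body $P$ lies in the closed unit ball, and it is the
union of the wedges $W_v=\{\,q_v\ge0,\ x\in N_v\,\}$.

\noindent{\bf (b)} The set $F_v=P\cap Q_v$ is equal to
$\{\,q_v=0,\ x\in N_v\,\}$.

\noindent{\bf (c)} For every $u\in\Delta$ we have $q_u>0$ on the
interior of $P$.
\end{lemma}
\Proof If $x\in N_v$ then $v\cdot x\le0$, since $0\in\Delta$. Suppose
$w\in W_v$ and $|w|>1$. As $q_v$ is concave and $q_v(0)=1$, we have
$q_v(w/|w|)>0$. On the other hand
$q_v(w/|w|)=\varphi(v\cdot x/|w|)\le0$. This contradiction shows that
$W_v$ lies in the unit ball.

Now let $|w|\le1$ and $x\in N_v$. Since $\varphi$ is strictly
increasing on $[-1,1]$, we have $q_u(w)\ge q_v(w)$ for all
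$u\in\Delta$, with equality only if $u\cdot x=v\cdot x$. Hence
$W_v\subset P$. Every point of $P$ clearly lies in some $W_v$, so (a)
holds. The same inequality gives (c), because the interior of $P$ is
the set where all the $q_v$ are positive. If $w\in P\cap Q_v$ then
$q_v(w)=0$ is the least of the numbers $q_u(w)$, so that $x\in N_v$.
This proves (b). $\square$

\medskip
For fixed $w$ consider the function of one variable
$$
f_w(t)=\frac1{1-|w|^2+2at+\kappa t^2},
$$
so that $f_w(u\cdot x)=1/q_u(w)$.

\begin{prop}\label{p4.2}
The pair $(\PP^n,P)$ is a hyperbolic positive geometry. Its canonical
function is
\begin{equation}\label{4.2}
\Omega(w)=\sum_{v\in\V}
\frac{2\,\delta_v}{q_v(w)\,\prod_{j=1}^d(e_{v,j}\cdot x)},
\end{equation}
and on the interior of $P$ we have
\begin{equation}\label{4.3}
\Omega(w)=2\,(-1)^d\int_\Delta f_w^{(d)}(u\cdot x)\,du .
\end{equation}
\end{prop}
\Proof Fix $v$, and number its edges so that the coordinates
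$y_j=e_{v,j}\cdot x$ satisfy
$dy_1\wedge\dots\wedge dy_d=\delta_v\,dx_1\wedge\dots\wedge dx_d$. By
Lemma \ref{l4.1}(b), the pair $(Q_v,F_v)$ is of the type treated in
Lemma \ref{l3.2}. In particular $F_v$ is Zariski dense in $Q_v$. Since
$\partial P$ is the union of the $F_v$, these pairs are the boundary
components of $(\PP^n,P)$. Near an interior point of $F_v$ the body $P$
coincides with $\{q_v\ge0\}$, so the orientation of $F_v$ is the one
used in Lemma \ref{l3.2}. Thus condition (i) of Definition \ref{d2.1}
holds.

Define $\Omega$ by (\ref{4.2}), and let
$\omega=\Omega\,dx_1\wedge\dots\wedge dx_d\wedge dz$. The term of
$\omega$ indexed by $v$ is the form which appears in Lemma \ref{l3.2}.
No other term has a pole along $Q_v$, so $\omega$ has a simple pole
there whose residue is the canonical form of $(Q_v,F_v)$. No term has a
pole at infinity. The only other possible poles are the hyperplanes
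$e_{v,j}\cdot x=0$, all of which pass through the origin.

For $w$ near $0$ the functions $f_w$ are holomorphic in a common disc
about $0$. So Proposition \ref{p3.1} shows that (\ref{4.3}) holds for
all small real $w$ outside these hyperplanes. The right hand side of
(\ref{4.3}) extends holomorphically to a neighbourhood of $0$ in
$\CC^n$. Hence the rational function $\Omega$ is regular at the origin,
and none of the hyperplanes is a pole. Thus $\omega$ has the required
poles and residues. It is the only such form, since $\PP^n$ has no
nonzero holomorphic $n$-form. This proves condition (ii). By Lemma
\ref{l4.1}(c) both sides of (\ref{4.3}) are real analytic on the
interior of $P$, so they agree throughout that interior.

Finally, the polynomial $p$ of Definition \ref{d2.2} is the product of
the homogenized $q_v$. Every real line through the origin meets each
$Q_v$ in two real points, so the condition on roots holds with
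$E=(1,0,\dots,0)$. The polynomial $p$ is positive on $C$ and vanishes
on its boundary, so $C$ is a component of $\{p\ne0\}$. $\square$

\Remark If $\Delta$ is a simplex then the $n$ quadrics $Q_v$ meet
transversely at every point $w\in\partial P$. Indeed, for those $v$
with $w\in Q_v$ the numbers $v\cdot x$ have a common value $t$. Fix one
such $v$. The differences
$dq_{v'}-dq_v=\varphi'(t)\,(v'-v)\cdot dx$ are then linearly
independent and vanish on the radial vector $w$, while $dq_v$ is
negative on it. So in this case $P$ is a manifold with corners.

\medskip
We can now state our main results.

\begin{theorem}\label{t4.3}
Let $n\ge3$. If $\kappa>4a^2$ then $\Omega$ takes both signs in the
interior of $P$, and so it is not a dual volume. If $\kappa=a/2$ and
$a\to0$, then $P$ tends to the unit ball, and for small $a$ the
function $\Omega$ changes sign exactly $\lfloor(n-1)/2\rfloor$ times on
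the segment $x=0$, $0<z<1$.
\end{theorem}

\begin{theorem}\label{t4.4}
Let $n=3$ and $\e=a^2-\kappa$. Then (\ref{1.1}) holds for the signed
measure $\mu$ given by (\ref{6.5}) below, which near $(1,0,0,0)$ has
the constant density
\begin{equation}\label{4.4}
\mu_0=\frac{\e}{2\pi}\int_\Delta\frac{du}{(1+\e|u|^2)^{3/2}}.
\end{equation}
The function $\Omega$ is a dual volume if and only if $\kappa\le a^2$.
\end{theorem}

The condition $\kappa>4a^2$ is compatible with (\ref{4.1}) whenever
$a<1/4$.

\section{The proof of Theorem 4.3}

We evaluate $\Omega$ on the axis $x=0$, $|z|<1$, which lies in the
interior of $P$. Every term of the sum (\ref{4.2}) is singular there,
but the integrand in (\ref{4.3}) is simply constant.

Let $\kappa>0$ and put $h=1-z^2$. By (\ref{4.3}), $\Omega(0,z)$ is
$2\,d!\,\vol(\Delta)$ times the coefficient of $s^d$ in
$1/(h-2as+\kappa s^2)$. The Chebyshev polynomials of the second kind
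satisfy
$$
\sum_{m\ge0}U_m(c)\,r^m=\frac1{1-2cr+r^2},\qquad
U_m(\cos\theta)=\frac{\sin(m+1)\theta}{\sin\theta}.
$$
Taking $r=s\sqrt{\kappa/h}$ and $c=a/\sqrt{\kappa h}$ we obtain
\begin{equation}\label{5.1}
\Omega(0,z)=2\,d!\,\vol(\Delta)\;\frac{\kappa^{d/2}}{h^{1+d/2}}\;
U_d\Bigl(\frac{a}{\sqrt{\kappa h}}\Bigr).
\end{equation}

As $z$ increases from $0$ to $1$, the argument of $U_d$ increases from
$a/\sqrt\kappa$ to $+\infty$. The zeros of $U_d$ are simple, and they
are the numbers $\cos(j\pi/n)$ with $1\le j\le n-1$. So on the segment
$0<z<1$ the function $\Omega$ changes sign once for each $j$ such that
\begin{equation}\label{5.2}
\cos(j\pi/n)>a/\sqrt\kappa ,
\end{equation}
and nowhere else.

If $\kappa>4a^2$ then (\ref{5.2}) holds for $j=1$, because
$\cos(\pi/n)\ge1/2$ when $n\ge3$. Hence $\Omega$ takes both signs, and
neither $\Omega$ nor $-\Omega$ is the Laplace transform of a positive
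measure.

If $\kappa=a/2$ then $a/\sqrt\kappa=\sqrt{2a}$. For small $a$ the
inequality (\ref{5.2}) therefore holds exactly when $j<n/2$, that is,
for $\lfloor(n-1)/2\rfloor$ values of $j$. Since $|\varphi|\le3a$ on
$[-1,1]$, the body $P$ contains the ball of radius $\sqrt{1-3a}$ about
the origin. By Lemma \ref{l4.1} it is contained in the unit ball. This
completes the proof of Theorem \ref{t4.3}. $\square$

\section{The proof of Theorem 4.4}

In this section $n=3$, so that $\Delta$ is a convex polygon. We first
split the integrand of (\ref{4.3}) into two terms, and then apply Lemma
\ref{l3.3} to each of them.

We use homogeneous coordinates $X=(X_0,x,z)$, and keep the name $q_u$
for the homogenized polynomial. With $\e=a^2-\kappa$ we have
\begin{equation}\label{6.1}
q_u(X)=(X_0+a\,u\cdot x)^2-|x|^2-\e\,(u\cdot x)^2-z^2 .
\end{equation}
Put
$$
D_u=1+\e|u|^2,\qquad b_u(X)=aX_0+\kappa\,u\cdot x .
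$$
Since $\e>-1$ we have $D_u>0$ on $\Delta$. Differentiating $f_w$ twice
and homogenizing, we find from (\ref{4.3}) that
\begin{equation}\label{6.2}
\Omega=2\int_\Delta
\Bigl(\frac{8\,b_u^2}{q_u^3}-\frac{2\kappa}{q_u^2}\Bigr)du
\qquad\mbox{on } C .
\end{equation}

Consider the vector $\xi_u=D_u^{-1}(a,\ \e u,\ 0)\in\RR^4$. The linear
form $X_0+a\,u\cdot x$ takes the value $a$ at $\xi_u$, so (\ref{6.1})
gives
$$
\partial_{\xi_u}q_u=2a\,(X_0+a\,u\cdot x)-2\e\,u\cdot x=2b_u .
$$
Also
$$
\partial_{\xi_u}b_u=\frac{a^2+\kappa\,\e|u|^2}{D_u}=\kappa+\frac\e{D_u}.
$$
It follows that
\begin{equation}\label{6.3}
\frac{8\,b_u^2}{q_u^3}-\frac{2\kappa}{q_u^2}
=\partial_{\xi_u}^2\Bigl(\frac1{q_u}\Bigr)
+\frac{2\e}{D_u}\cdot\frac1{q_u^2}.
\end{equation}

Next define a linear map $T_u$ of $\RR^4$ by
$$
T_u(X_0,x,z)=\bigl(X_0+a\,u\cdot x,\ (I+\e\,uu^t)^{1/2}x,\ z\bigr).
$$
It depends continuously on $u$, has determinant $D_u^{1/2}$, and
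satisfies $q_u=\ell\circ T_u$. The cone $C$ is connected, $q_u$ is
positive on it by Lemma \ref{l4.1}(c), and $T_u$ fixes the point
$(1,0,0,0)\in C$. So $T_u$ maps $C$ into the interior of $L$. Let
$L_u$ and $\sigma_u$ be the images of the cone $L$ and the measure
$\sigma$ under the transpose $T_u^t$. Then $L_u\subset C^*$, the
positive measure $\sigma_u$ is supported on $\partial L_u$, and Lemma
\ref{l3.3} gives for $X\in C$
\begin{equation}\label{6.4}
\frac1{q_u(X)}=\int e^{-Y\cdot X}d\sigma_u(Y),\qquad
\frac1{q_u(X)^2}=\frac1{8\pi D_u^{1/2}}\int_{L_u}e^{-Y\cdot X}dY .
\end{equation}
A Laplace transform may be differentiated under the integral sign on
any open set where it converges. Thus $\partial_{\xi_u}^2(1/q_u)$ is
the transform of the positive measure $(Y\cdot\xi_u)^2\,d\sigma_u(Y)$.

We now define two positive measures on $C^*$ by
$$
d\mu_1(Y)=2\int_\Delta(Y\cdot\xi_u)^2\,d\sigma_u(Y)\,du,\qquad
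d\mu_2(Y)=\frac1{2\pi}
\Bigl(\int_\Delta\frac{{\bf 1}_{L_u}(Y)}{D_u^{3/2}}\,du\Bigr)dY .
$$
By Tonelli's theorem their Laplace transforms at $X\in C$ are the
integrals over $\Delta$ of the functions
$2\,\partial_{\xi_u}^2(1/q_u)$ and $4/(D_uq_u^2)$. These functions are
continuous in $u$, so the transforms are finite. Comparing with
(\ref{6.2}) and (\ref{6.3}), we see that (\ref{1.1}) holds with
\begin{equation}\label{6.5}
\mu=\mu_1+\e\,\mu_2 .
\end{equation}
If $\kappa\le a^2$ then $\mu$ is positive, and $\Omega$ is a dual
volume.

It remains to examine $\mu$ near the point $Y^0=(1,0,0,0)$. We have
$$
Y^0=T_u^t\bigl(1,\ -aD_u^{-1/2}u,\ 0\bigr),
$$
and $a^2|u|^2<D_u$ because $\kappa|u|^2<1$. So $Y^0$ is in the interior
of $L_u$ for every $u\in\Delta$. As $\Delta$ is compact, some open ball
$U$ about $Y^0$ lies in the interior of all the cones $L_u$. On $U$ the
measure $\mu_1$ vanishes, and $\e\mu_2$ has the constant density
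(\ref{4.4}).

Suppose that $\kappa>a^2$ and that $\Omega$ is the Laplace transform of
a positive measure $\nu$. Then the positive measures $\nu+|\e|\mu_2$
and $\mu_1$ have the same finite transform on $C$, so they are equal.
This is impossible, since $\mu_1(U)=0$ and $\mu_2(U)>0$. This completes
the proof of Theorem \ref{t4.4}. $\square$

\begin{corollary}\label{c6.1}
Suppose $n=3$ and $a^2<\kappa<a^2+3(a-\kappa)^2$. Then $\Omega$ is
strictly positive on the interior of $P$, but it is not completely
monotone.
\end{corollary}
\Proof On the interior of $P$, where $X_0=1$, the integrand of
(\ref{6.2}) is $2(4b_u^2-\kappa q_u)/q_u^3$. Here
$b_u\ge a-\kappa>0$, and so
$$
4b_u^2-\kappa q_u=3b_u^2+a^2-\kappa(1-|w|^2)
\ge3(a-\kappa)^2+a^2-\kappa>0 .
$$
The last assertion follows from Theorems \ref{t4.4} and \ref{t2.3}.
$\square$

\section{The angles at a vertex}

In this section we express the density (\ref{4.4}) in terms of the
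boundary of $P$ near a vertex. We continue to assume that $n=3$.

The body $P$ has the two vertices $(x,z)=(0,\pm1)$, which are exchanged
by a reflection, and every face $F_v$ has a corner at each of them. The
second fundamental form of the ellipsoid $Q_v$ is definite, so it can
be used to measure angles in the tangent plane. Let $\theta_v$ be the
angle of the corner of $F_v$ measured in this way. It is a projective
invariant, because a projective transformation only rescales the second
fundamental form.

\begin{prop}\label{p7.1}
We have
$$
\mu_0=1-\frac1{2\pi}\sum_{v\in\V}\theta_v .
$$
Hence $\Omega$ is a dual volume if and only if
$\sum_v\theta_v\le2\pi$.
\end{prop}
\Proof The tangent plane to $Q_v$ at $(0,1)$ is given by
$dz=a\,v\cdot dx$, and we use $dx$ as a coordinate on it. The tangent
cone of $F_v$ is then $N_v$. The second fundamental form is
proportional to the restriction of the quadratic part of $-q_v$, which
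is
\begin{equation}\label{7.1}
|dx|^2+dz^2-\kappa\,(v\cdot dx)^2=|dx|^2+\e\,(v\cdot dx)^2 .
\end{equation}

Give the region $\{D_u>0\}$ of the $u$-plane the metric
$$
\frac{|du|^2}{D_u}-\frac{\e\,(u\cdot du)^2}{D_u^2}.
$$
This is the projective model of the plane of constant curvature $\e$
(gnomonic for $\e>0$, Klein for $\e<0$). Its geodesics are straight
lines and its area element is $D_u^{-3/2}du$. At $u=v$ its matrix is a
multiple of $(I+\e\,vv^t)^{-1}$, so up to scale it is dual to
(\ref{7.1}). As $N_v$ is the dual of the tangent cone of $\Delta$ at
$v$, the angle $\theta_v$ is the exterior angle of the geodesic polygon
$\Delta$ at $v$. The Gauss-Bonnet theorem now gives
$$
\sum_{v\in\V}\theta_v+\e\int_\Delta D_u^{-3/2}\,du=2\pi ,
$$
which is the required formula. The last assertion follows from Theorem
\ref{t4.4}, because $\mu_0$ has the sign of $\e$. $\square$

\Remark The Euclidean face angles at a vertex of a convex body add up
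to at most $2\pi$. Convexity gives no such bound for the $\theta_v$,
since each face measures its angle with a different metric.

\section{Examples}

In this section we take $n=3$ and let $\Delta$ be the triangle whose
vertices are unit vectors $v_1,v_2,v_3$ with sum zero. Put
$\lambda_i=v_i\cdot x$ and $q_i=q_{v_i}$. Then
$$
\lambda_1+\lambda_2+\lambda_3=0,\qquad
\lambda_1\lambda_3-\lambda_2^2=-{\textstyle\frac34}|x|^2,\qquad
\delta_{v_i}={\textstyle\frac{3\sqrt3}2}.
$$
The sum (\ref{4.2}) is $3\sqrt3$ times the second divided difference of
$f_w$ at $\lambda_1,\lambda_2,\lambda_3$. This divided difference is
$$
\frac{\bigl(2a+\kappa(\lambda_1+\lambda_2)\bigr)
\bigl(2a+\kappa(\lambda_2+\lambda_3)\bigr)-\kappa q_2}{q_1q_2q_3},
$$
and so
\begin{equation}\label{8.1}
\Omega=3\sqrt3\;
\frac{4a^2-\kappa\,(1-|w|^2)-\frac34\kappa^2|x|^2}{q_1q_2q_3}.
\end{equation}

\medskip
\noindent\underline{\em Example 1: $a=1/10$, $\kappa=1/20$.}
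Here (\ref{8.1}) becomes (\ref{1.2}). The numerator vanishes on the
ellipsoid $77|x|^2+80z^2=16$. On this ellipsoid $|w|<1/2$, so that
$q_i>3/4-1/10$ for each $i$. Thus the whole real zero set of the
numerator lies in the interior of $P$.

A quadratic form of Lorentz signature in four variables is the
determinant of a Hermitian $2\times2$ matrix of linear forms. So $P$ is
the spectrahedron of a Hermitian $6\times6$ linear matrix whose
determinant is exactly $q_1q_2q_3$. Even a determinantal representation
of this kind does not force $\Omega$ to be positive.

\medskip
\noindent\underline{\em Example 2: $a=1/10$, $\kappa=1/50$.}
We have $a^2=0.01$ and $a^2+3(a-\kappa)^2=0.0292$, so Corollary
\ref{c6.1} applies. This intersection of three ellipsoids is a
hyperbolic positive geometry whose canonical function has neither zeros
nor poles in the interior, and yet is not a dual volume.

\medskip
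\noindent\underline{\em Example 3: $\kappa=0$ and $\kappa=a^2$.}
If $\kappa=0$ then $P$ is an intersection of three round balls. The
$\theta_v$ are the Euclidean angles, and $\Omega$ is a dual volume. If
$\kappa=a^2$ then $q_i=(1+a\lambda_i)^2-|w|^2$, so the faces lie on
ellipsoids of revolution with a common focus at the origin. This is the
borderline case of Theorem \ref{t4.4}. The measure $\mu=\mu_1$ is still
positive, but it vanishes on an open subset of the interior of $C^*$.

\end{document}
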